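# The Price of Branch Misses in Comparison-Based Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a pipelined processor, a comparison costs much more when its outcome is mispredicted. Quicksort can avoid some of these branch misses by using skewed pivots, at the expense of additional comparisons. So far, this trade-off has been studied one algorithm or one problem at a time.

In this paper, we determine it, with leading constants, for every comparison problem on $n$ items whose comparison complexity $\mathrm{OPT}$ is $\omega(n\log\log n)$. If a fixed fraction $p\le 1/2$ of the comparisons may be mispredicted, then $(1+o(1))\,\mathrm{OPT}/h(p)$ comparisons are necessary and sufficient, where $h$ is the binary entropy function. This holds in the deterministic worst case, on average under any input distribution, and for randomized algorithms. Both directions follow from one deterministic simulation of comparison trees. In particular, the best skew for a given miss penalty is the same for all these problems.

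## 1 Introduction

A comparison of two keys is usually followed by a conditional jump. The processor predicts the outcome and continues speculatively. If the prediction is wrong, a *branch miss* occurs and the speculative work is lost. The most informative comparisons, those with two equally likely outcomes, are also the hardest to predict.

Kaligosi and Sanders [12] observed that Quicksort can therefore run faster with a skewed pivot than with the median. Martínez, Nebel and Wild [15] computed the leading term of the branch misses of classic and dual-pivot Quicksort, and found the best skew for classic Quicksort as a function of the miss penalty. Brodal and Moruz [4] proved that sorting with $O(dn\log n)$ comparisons causes $\Omega(n\log_d n)$ misses, and matched this up to constant factors. Related results exist for search trees [2, 5] and for several elementary algorithms [1].

These results leave open whether the trade-off depends on the problem. There are two obstacles to a general answer. Counting leaves gives a lower bound on misses, but a sharp one only where the information-theoretic bound is known to be tight. In the other direction, a general algorithm has no pivot to skew. It asks for the order of two particular items, and its later questions may depend arbitrarily on the answer.

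We work with *predicting trees*: comparison trees in which one outcome of every comparison is marked as predicted. The other outcome counts as a miss. As in [4], every comparison is a branch, and only comparisons and their misses are counted. Programs that replace branches by conditional moves [6, 7] lie outside this model. All logarithms are binary, and
$$h(p)=p\log\tfrac1p+(1-p)\log\tfrac1{1-p}.$$

We find that the trade-off does not depend on the problem. If $\mathrm{OPT}=\omega(n\log\log n)$, then for every fixed miss rate $m/c\le1/2$, the optimal numbers $c$ of comparisons and $m$ of misses satisfy
$$c\cdot h(m/c)\sim\mathrm{OPT}.$$
If a comparison costs $1$ and a miss costs an additional $\xi$, the optimal total cost is $(1+o(1))\,\mathrm{OPT}/C_\xi$, where
$$2^{-C_\xi}+2^{-(1+\xi)C_\xi}=1. \tag{1}$$
This is Shannon's capacity of a channel with letter costs $1$ and $1+\xi$ [16]. The result applies even where $\mathrm{OPT}$ itself is unknown. It fails for some problems of linear complexity.

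The closest predecessor of our method is Fredman's theorem [9] that one of $N$ possible total orders can be identified with $\log N+2n$ comparisons. From it we take the idea of searching according to the weights of candidate outcomes. We cannot sort, however, because the total order may hold far more information than the problem requires. We also use multiplicative weights [13], and merging by segments with a potential related to those of [8, 11]. The simulation is efficient in comparisons and misses. We do not claim a polynomial running time.

## 2 Simulating a Comparison Tree

There are $n$ items with distinct keys, and $n$ is sufficiently large. We are given a comparison tree $\mathcal T$ of depth at most $T$, where $n\le T\le n^2$, and leaf weights $w(\ell)\ge0$ with $\sum_\ell w(\ell)\le1$. The task is to find the leaf reached by the input. We call the comparisons of $\mathcal T$ *queries*, to distinguish them from the comparisons that we execute.

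The parameters are
$$s=\Big\lceil \frac Tn\log^2 n\Big\rceil,\qquad \lambda=\lceil\log s\rceil,\qquad t=\Big\lfloor\log\binom qk\Big\rfloor-1,$$
where the integers $q\ge2k$ are chosen in Section 5.4.

### 2.1 Two Ways of Searching.

We use two classical searches.

**(S1) Skewed search** (cf. [3]). An item can be located among $N(q,k)=\sum_{i\le k}\binom qi$ consecutive intervals with at most $q$ comparisons and $k$ misses. Ask whether it lies in the first $N(q-1,k)$ intervals, predict "yes", and recurse. This works because $N(q,k)=N(q-1,k)+N(q-1,k-1)$.

**(S2) Weighted search.** Let $P$ be a distribution on the $j+1$ possible positions of an item in a sorted list of length $j$. Position $i$ can be found with at most
$$\min\{\log(1/P(i)),\ \log(j+1)\}+3$$
comparisons. Indeed, for every positive distribution $P'$, Gilbert and Moore [10] give a search tree with depths at most $\log(1/P'(i))+2$. Take for $P'$ the average of $P$ and the uniform distribution.

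Outside (S1), predictions are arbitrary and we count every comparison as a miss.

### 2.2 Pivots and Probing.

We maintain a sorted list of *settled* items, initially empty. Some settled items are *pivots*. The pivots cut the key order into *gaps*, numbered from $0$, and each pivot belongs to the gap above it. When a gap contains $2s$ settled items, the $(s+1)$-st smallest of them becomes a pivot. Hence at most $n/s$ pivots are ever created.

Every item $x$ has a *range* $I(x)$, a run of gaps known to contain it. Initially this is the whole key order. The range of a settled item is always its gap. The *width* of a range is its current number of gaps, which can grow when gaps are split.

The simulation proceeds in at most $T$ phases. A *hypothesis* is a sequence $g\in\{0,\dots,n-1\}^T$, whose entry $g_j$ is a guess at a gap number for phase $j$. Hypotheses carry weights $\mu(g)$, initially of total at most $1$. The initial weights are specified in Section 5.3.

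**Algorithm 1.** Probe$(z)$ in phase $j$, for an unsettled item $z$.

1. Let $M$ be the total weight of all hypotheses. Give each gap the total weight of the hypotheses that guess it in phase $j$.
2. Cut the gaps from left to right into *blocks*. A gap of weight more than $2^{-t}M$ is a block by itself. All other blocks are *light*: they have weight at most $2^{-t}M$ and are made as long as possible.
3. Find the block of $z$ by (S1), and intersect $I(z)$ with it.
4. If this block is light, *boost* every hypothesis whose guess lies in it by multiplying its weight by $2^t$.
5. If $I(z)$ is now a single gap, settle $z$ by binary insertion among the settled items of that gap.

Any two consecutive blocks together weigh more than $2^{-t}M$. There are thus fewer than $2^{t+1}\le\binom qk$ blocks, so (S1) applies. A probe at most doubles $M$.

### 2.3 Chains and Truncated Merging.

Independently of the pivots, we keep all items partitioned into sorted lists called *chains*, initially singletons. A *labeling* is a map $\rho$ from the items to $\{1,\dots,s\}$. Labelings carry their own weights $\nu(\rho)$, initially $s^{-n}$.

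**Algorithm 2.** Merge$(x,y)$, for $x$ in chain $A$ and $y$ in chain $B\ne A$.

1. Locate $x$ by binary search among the items of $B$ at most $s$ places from $y$. If at least $s$ items of $B$ lie strictly between $x$ and $y$, return. Otherwise the position of $x$ in $B$ is known.
2. *Upward sweep.* Set $v=x$ and let $\mathcal R$ be the set of all labelings. Repeat the following at most $3(\lambda+1)$ times.
   - Let $b$ be the smallest item above $v$ in the one of $A,B$ not containing $v$. If there is none, end the sweep.
   - Let $a_1<a_2<\cdots$ be the next $s$ items above $v$ in its own chain, or all of them if there are fewer. A labeling $\rho$ *forecasts* the length of the longest prefix of this list whose labels are all less than $\rho(b)$.
   - Find the number $i$ of these items below $b$. Use (S2) with the distribution of forecasts under $\nu$ restricted to $\mathcal R$. If $i=s$, end the sweep.
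   - Set $v=b$, and keep in $\mathcal R$ only the labelings that forecast $i$.
   - If $\mathcal R$ now has at most a fraction $s^{-2}$ of the total weight of all labelings, multiply the weights in $\mathcal R$ by $s$ and end the sweep.

   Call the final value of $v$ the *upper end* $v^+$.
3. Perform the symmetric *downward sweep* from $x$, giving the *lower end* $v^-$.
4. Replace $A$ and $B$ by two chains. The *main chain* consists of all items of $A\cup B$ from $v^-$ to $v^+$, the items above $v^+$ in the old chain of $v^+$, and the items below $v^-$ in the old chain of $v^-$. The other items, if any, form the *remainder*.

**Invariant:** The position of $v$ in the other chain is known, and so is the order of the items of $A\cup B$ between $x$ and $v$.

By the invariant, step 4 needs no comparisons. In particular, the remainder consists of a sorted part below $v^-$ and a sorted part above $v^+$.

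### 2.4 From Phases to a Simulation.

We walk down $\mathcal T$. A query $(x,y)$ is answered for free if the two ranges are disjoint, if both items are settled, or if they lie in the same chain. Otherwise it starts a *phase*:

1. Compare $x$ and $y$, which answers the query.
2. Let $z\in\{x,y\}$ have the wider range, preferring an unsettled item in case of a tie. Call Probe$(z)$.
3. Call Merge$(x,y)$.

Settled items have width $1$, so $z$ is unsettled. The simulation finds the correct leaf whatever the weights are.

## 3 Notation and Preliminaries

Fix an input and consider the completed run. Let $\ell$ be the leaf found and $r\le T$ the number of phases. The following objects serve only the analysis.

The gaps at the end of the run are the *final gaps*. We write $\operatorname{pos}(x)$ for the number of the final gap containing $x$. Every earlier gap or range is an interval of final gaps. Viewed in this way, ranges only shrink.

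A *cell* is a dyadic interval $\{a2^i,\dots,(a+1)2^i-1\}$ contained in the *root cell* $\{0,\dots,2^{\lceil\log n\rceil}-1\}$. Two cells are nested or disjoint.

A *link* is a pair of items that are consecutive in some chain at some time. Let $G$ be the graph whose edges are the links and the queries that started a phase. For a cell $J$, let $G[J]$ be the subgraph induced by the items with position in $J$.

An item $x$ is *crowded* if its component in $G[\{\operatorname{pos}(x)\}]$ has more than $s$ items. In that case put $D(x)=\{\operatorname{pos}(x)\}$. Otherwise, let $D(x)$ be the largest cell $J\ni\operatorname{pos}(x)$ such that the component of $x$ in $G[J]$ has at most $s$ items. This component is the *cluster* of $x$. A phase is *local* if its two queried items lie in one cluster.

**Lemma 3.1 (Clusters).**

(a) *All items of a cluster have the same cell $D(x)$ and the same cluster.*

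(b) *If a chain contains an item of a cluster $C$, then all its items with position in the cell of $C$ belong to $C$.*

(c) *Suppose that $z$ is not crowded, and that $z'$ is adjacent to $z$ in $G$ but lies outside its cluster. Then $D(z)\cap D(z')=\emptyset$.*

*Proof.* (a) Items connected in $G[J]$ have the same component in $J$ and in every larger cell.

(b) The items of a chain that lie in a cell are consecutive in the chain. They are therefore connected by links inside the cell.

(c) If $D(z')\subseteq D(z)$, the edge $zz'$ puts $z'$ into the cluster of $z$. If $D(z)\subsetneq D(z')$, then $z'$ is not crowded and the edge puts $z$ into its cluster. Both cases contradict the assumption. $\square$

## 4 The Cost of One Phase

**Lemma 4.1 (Phase Costs).** *A phase executes at most $q+O(\lambda)$ comparisons and causes at most $k+O(\lambda)$ misses. Merge accounts for $O(\lambda)$ of these comparisons. The graph $G$ has at most $ns$ edges.*

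*Proof.* The skewed search costs at most $q$ comparisons and $k$ misses. Settling an item costs $O(\lambda)$ comparisons, as does step 1 of Merge.

In a sweep, the probabilities $P(i)$ of the observed outcomes, except the last, have product greater than $s^{-2}$. Otherwise the sweep would have ended earlier. By (S2), the sweep costs at most $2\log s+\log(s+1)+9(\lambda+1)=O(\lambda)$ comparisons.

Each iteration of a sweep creates at most one new link in the main chain, and the remainder has at most one new link. Including the query, a phase adds at most $6\lambda+8\le\log^2n$ edges to $G$. Finally, $T\log^2n\le ns$. $\square$

It remains to bound the number of phases.

## 5 The Number of Phases

We first show that only $O(n)$ phases are local. We then exhibit a hypothesis that is boosted in all but $O(n)$ phases and has a short description. Its weight cannot exceed the total weight, and this bounds $r$.

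### 5.1 Local Phases.

Let $\rho^*$ label each item of a cluster by its rank within that cluster, and each crowded item by $1$. For $0\le i\le\lambda$, a *piece of level $i$* consists of the items of one cluster with ranks in $\{a2^i+1,\dots,(a+1)2^i\}$, for some $a$. Pieces of different levels are counted separately. The nonempty pieces of level $\lambda$ are the clusters.

The next lemma holds for all merges, local or not. It shows that work done elsewhere cannot undo progress within a cluster.

**Lemma 5.1 (Monotonicity).** *A merge never increases the number of chains that meet a given piece.*

*Proof.* Let $X$ be a piece of a cluster $C$. Two chains are replaced by at most two, so we may assume that $X$ meets exactly one of them, say $A$.

Suppose that afterwards $X$ contains an item $a$ of the main chain and an item $a'$ of the remainder. By symmetry, let $a'>v^+$. Then $v^+\in B$, and all items of $A$ above $v^+$ went to the remainder. Hence $a<v^+<a'$, so $v^+$ lies in the cell of $C$.

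Now $v^+$ shares the main chain with $a$, and Lemma 3.1(b) gives $v^+\in C$. As it lies between two items of $X$, it belongs to $X$. This contradicts $X\cap B=\emptyset$. $\square$

**Lemma 5.2 (Local Phases).** *At most $4n$ phases are local.*

*Proof.* Consider Merge$(x,y)$ with $x,y$ in a cluster $C$. By Lemma 3.1(b), every item of $A\cup B$ lying between two items of $C$ belongs to $C$. Since $|C|\le s$, step 1 does not return.

Call the upward sweep *complete* if all items of $C\cap(A\cup B)$ above $v^+$ lie in the old chain of $v^+$. Define this symmetrically for the downward sweep.

If both sweeps are complete, all of $C\cap(A\cup B)$ goes to the main chain, so one chain fewer meets $C$. By Lemma 5.1, this happens at most $n$ times over all clusters.

Otherwise, assume by symmetry that the upward sweep is incomplete. Then some $u\in C$ lies above $v^+$ in the other chain, and all items of $A\cup B$ from $x$ to $u$ belong to $C$. The sweep did not end for lack of an item $b$. Nor did it end with $i=s$, which would put more than $s$ items into $C$. Two cases remain.

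*The sweep ended by multiplying weights.* In each iteration, the items $a_1,\dots,a_i$ and $b$ lie in $C$. The item $a_{i+1}$ also exists and lies in $C$: it is the next iteration's $b$, or, in the last iteration, it is at most $u$. Thus $\rho^*$ made every forecast correctly, and its weight was multiplied by $s$.

Every sweep increases the total weight of the labelings by a factor of at most $1+1/s$. If the present case occurs $N$ times, then
$$s^{-n}s^{N}\le(1+1/s)^{2T}\le e^n\le s^n .$$
Hence $N\le2n$.

*The sweep made $3(\lambda+1)$ iterations.* Each iteration supplies two items of $C$ that are adjacent in $A\cup B$ and lie in different chains, namely $b$ and its predecessor. Assign to this pair the piece of lowest level containing both. The pair straddles the midpoint of that piece, so different pairs get different pieces.

At most $2(\lambda+1)$ pieces contain $x$ or $v^+$. At least $\lambda+1$ of the assigned pieces therefore lie strictly between $x$ and $v^+$. Each of them met both $A$ and $B$, and all its items from $A\cup B$ go to the main chain.

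Let $\Phi$ be the sum, over all pieces, of the number of chains meeting the piece. Initially $\Phi\le n(\lambda+1)$. It never increases, and it has just dropped by at least $\lambda+1$. So this case occurs at most $n$ times. $\square$

### 5.2 A Successful Hypothesis.

Call a phase *ordinary* if it is not local and settles no item. All but at most $5n$ phases are ordinary.

Consider an ordinary phase. Let $z$ be the probed item and $z'$ the other queried item. In what follows, ranges and current gaps are those at the start of the phase. The width $\omega$ of $I(z)$ is at least $2$, since otherwise $z$ would be settled. We define a *window* $W$, an interval of final gaps, such that
$$\operatorname{pos}(z)\in W\qquad\text{and}\qquad I(z)\not\subseteq W. \tag{2}$$

*Case 1: $I(z)\not\subseteq D(z)$.* Take $W=D(z)$. This covers all crowded $z$.

*Case 2: $I(z)\subseteq D(z)$.* Choose $i$ with $2^i<\omega\le2^{i+1}$. Let $W$ be the run of current gaps numbered $a2^i,\dots,(a+1)2^i-1$ that contains $z$. It has fewer than $\omega$ current gaps, so (2) holds.

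In Case 2, the window is nearly determined by $D(z')$. By Lemma 3.1(c), $D(z')$ is disjoint from $D(z)$. The range $I(z')$ contains $\operatorname{pos}(z')\in D(z')$ and meets $I(z)\subseteq D(z)$, so it contains an endpoint $e$ of $D(z')$. Its width is at most $\omega$. Hence the current gaps containing $e$ and $z$ are fewer than $2\omega\le2^{i+2}$ places apart.

Given $D(z')$ and the current gaps, $W$ is thus determined by the choice of endpoint, the exponent $i$, and an offset between $-4$ and $4$. This takes $O(\log\log n)=O(\lambda)$ bits.

The *target* $J(z)$ is the intersection of the windows of all ordinary phases that probe $z$. It is an interval containing $\operatorname{pos}(z)$. By (2), $I(z)$ extends beyond it in each of these phases.

We now define a hypothesis $g^*$. In an ordinary phase with $\min I(z)<\min J(z)$, it guesses the current gap containing $\min J(z)$. In any other ordinary phase, it guesses the current gap containing $\max J(z)$. All remaining entries are $0$.

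**Lemma 5.3 (Boosts).** *The hypothesis $g^*$ is boosted in at least $r-7n$ phases.*

*Proof.* In an ordinary phase the block found is light, since otherwise $z$ would be settled.

Suppose that $\min I(z)<\min J(z)$ and that $g^*$ is not boosted. The block contains $\operatorname{pos}(z)$ but not $\min J(z)\le\operatorname{pos}(z)$, so it lies entirely above $\min J(z)$. From then on, $I(z)$ never extends below $J(z)$.

The same argument applies to the upper end. Each item therefore accounts for at most two ordinary phases without a boost. $\square$

### 5.3 Encoding the Hypothesis.

The hypothesis $g^*$ depends on the run, and the run depends on the initial weights $\mu$. To avoid a circular argument, we give a decoder that does not refer to $\mu$.

**Lemma 5.4 (Short Description).** *There are an absolute constant $\kappa$ and a decoder, depending only on $\mathcal T$, $n$ and $T$, with the following property. For every choice of $\mu$ and every input, the decoder recovers $g^*$ from the leaf $\ell$ and a self-delimiting string of at most $\kappa(n+r)\lambda$ bits.*

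*Proof.* A $j$-element subset of a known list of length at most $ns$ can be written in $O(n+j\lambda)$ bits. Use self-delimiting codes for $j$ and for the successive differences, and note that $j\log(ns/j)\le j\lambda+n$. The string has four parts.

*1. The graph.* The leaf determines the sequence of queries. We write the subset of queries that started a phase, followed by the outcomes of all comparisons inside Merge. By Lemma 4.1, this takes $O(n+r\lambda)$ bits. Merge uses neither ranges nor $\mu$, so the decoder can replay all merges and obtain $G$.

*2. The gaps.* For each pivot, we write the phase in which it was created and the number of the gap it split. This takes $O((n/s)\log n)=O(n)$ bits. The decoder now knows the current gaps of every phase as intervals of final gaps.

*3. The cells $D(x)$.* Call a component of $G[J]$ *large* if it has more than $s$ items. Let $D^+(x)$ be the smallest cell in which $x$ lies in a large component. If there is none, $D(x)$ is the root cell. Otherwise $D(x)$ equals $D^+(x)$ if $x$ is crowded, and is one half of $D^+(x)$ if it is not.

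We build a forest in $G$ by going through the cells $J$ in order of increasing size, and through the large components $K$ of each $G[J]$. If no item of $K$ is in the forest yet, we make one of them a root. We then attach the missing items of $K$ one at a time, each by an edge to an item of $K$ already in the forest. The items added at this point are exactly the $x\in K$ with $D^+(x)=J$.

By induction, the root of the tree containing $x$ has its position in $D^+(x)$. Indeed, $x$ is either a root or is attached to some $y$ with $D^+(y)\subseteq J=D^+(x)$. Each new root comes with more than $s$ new items, so there are at most $n/s$ roots.

We write the at most $n$ forest edges, and the roots with their positions. For each item, we write the size of $D^+(x)$, if it exists, and $O(1)$ bits that select $D(x)$. Since $G$ has at most $ns$ edges, this takes $O(n\lambda)$ bits and determines all cells $D(x)$.

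*4. The guesses.* For each phase, we write whether it is ordinary. If it is, we add the choice of the probed item, the description of its window from Section 5.2, and the end of the target that is guessed. This takes $O(r\lambda)$ bits. The decoder computes the windows, then the targets, and finally $g^*$. $\square$

We can now fix the initial weights:
$$\mu(g)=\sum_{\ell}\ \ \sum_{\sigma:\ (\ell,\sigma)\text{ decodes to }g} w(\ell)\,2^{-|\sigma|}.$$
By Kraft's inequality, their total is at most $1$, and hence at most $2^r$ after $r$ probes. Lemmas 5.3 and 5.4 give
$$w(\ell)\,2^{-\kappa(n+r)\lambda}\,2^{t(r-7n)}\le2^r .$$
For $w(\ell)>0$, this means
$$r\,(t-1-\kappa\lambda)\ \le\ \log\frac1{w(\ell)}+7nt+\kappa n\lambda. \tag{3}$$

### 5.4 Results.

**Theorem 5.5 (Simulation).** *Let $\mathcal T$ be a comparison tree on $n$ items of depth at most $T$, where $n\le T\le n^2$. Let $w$ be nonnegative leaf weights of total at most $1$, and let $0<p\le\frac12$ and $1/\log n\le\varepsilon\le1$.*

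*There is a deterministic predicting tree that finds the leaf of $\mathcal T$ reached by the input. On every input reaching a leaf $\ell$ with $w(\ell)>0$, it uses at most $Q$ comparisons and causes at most $pQ$ misses, where*
$$Q=(1+\varepsilon)\,\frac{\log(1/w(\ell))}{h(p)}+O\!\left(\frac{n\,\big(\log\log n+\log(T/n)\big)}{\varepsilon p}\right).$$
*The implied constant is absolute.*

*Proof.* Put $k=\lceil\beta\lambda/\varepsilon\rceil$ and $q=\lceil k/p\rceil$, for a large absolute constant $\beta$. Let $\gamma=h(p)/p\ge2$.

We use the bound $\binom qk\ge2^{qh(k/q)}/\sqrt{8k}$ from [14, Ch. 10, Lemma 7]. Since $x\,h(k/x)$ increases with $x$, it gives
$$t\ge k\gamma-\tfrac12\log(8k)-2 .$$
Here $\log k=\log\beta+O(\lambda)$, because $\varepsilon\ge1/\log n$. For large enough $\beta$, the factor $t-1-\kappa\lambda$ in (3) is therefore at least $(1-\varepsilon/4)k\gamma$, and also at least $t/2$. Hence
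$$r\le\frac{\log(1/w(\ell))}{(1-\varepsilon/4)\,k\gamma}+O(n).$$

By Lemma 4.1, again for large enough $\beta$, a phase uses at most $(1+\varepsilon/4)k/p$ comparisons and causes at most $(1+\varepsilon/4)k$ misses. Multiply by $r$ and use $(1+\varepsilon/4)/(1-\varepsilon/4)\le1+\varepsilon$. $\square$

A *comparison problem* specifies a set of admissible orders of $n$ items and, for each of them, a nonempty set of correct answers. Algorithms must answer correctly on every admissible input. Costs may be measured in any one of three ways:

- in the worst case, for deterministic algorithms;
- on average, under an arbitrary fixed distribution of admissible inputs;
- in expectation on the worst input, for randomized algorithms.

**Theorem 5.6 (Main Result).** *Fix one of these measures. Let $\mathrm{OPT}$ be the comparison complexity of a problem on $n$ items, and put*
$$\Delta=n\log\log n+\sqrt{\mathrm{OPT}\cdot n\log\log n}.$$

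(i) *For every $0<p\le\frac12$, the problem can be solved with at most $c$ comparisons and $pc$ misses, where $c=\mathrm{OPT}/h(p)+O(\Delta/p)$.*

(ii) *If it can be solved with at most $c\le n\log^{O(1)}n$ comparisons and $m\le c/2$ misses, then $c\cdot h(m/c)\ge\mathrm{OPT}-O(\Delta)$.*

(iii) *For fixed $\xi\ge0$, the optimal value of (comparisons) $+\ \xi\cdot$(misses) is $\mathrm{OPT}/C_\xi\pm O(\Delta)$, with $C_\xi$ given by (1).*

*The implied constants do not depend on the problem. If $\mathrm{OPT}=\omega(n\log\log n)$, then $\Delta=o(\mathrm{OPT})$.*

*Proof.* In each part we start from an algorithm with at most $c_0\le n\log^{O(1)}n$ comparisons in the chosen measure. If it is randomized, we treat each of its trees separately.

Give every predicted outcome a factor $a$ and every miss a factor $b$, where $a+b=1$. Cut the tree at depth $\lceil c_0\log n\rceil$ and finish each cut path by Mergesort, whose outcomes get the factor $1/2$. Let the weight of a leaf be the product of the factors on its path. These weights sum to $1$.

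In the worst-case measure, no admissible input is affected by the cut. In the other two, Mergesort is entered with probability at most $1/\log n$ by Markov's inequality, which adds at most $n$ to the expectation of $\log(1/w)$. The new depth is at most $n\log^{O(1)}n$.

We apply Theorem 5.5 with $\varepsilon=\min\{1,\sqrt{n\log\log n/\mathrm{OPT}}\}$. This is allowed because $\mathrm{OPT}\le n\log n$. Both $\varepsilon\,\mathrm{OPT}$ and $n\lambda/\varepsilon$ are then $O(\Delta)$.

(i) Start from a comparison-optimal algorithm and take $a=b=\frac12$. Then $\log(1/w)$ is at most $\mathrm{OPT}+n$ in the chosen measure, and Theorem 5.5 gives the claim.

(ii) Take $b=m/c\le a$. A path with $c'$ comparisons and $m'$ misses contributes $c'\log(1/a)+m'\log(a/b)$ to $\log(1/w)$, where the second term is absent if $m=0$. So $\log(1/w)$ is at most $c\,h(m/c)+n$ in the chosen measure. Theorem 5.5 with $p=\frac12$ yields
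$$\mathrm{OPT}\le(1+\varepsilon)\,c\,h(m/c)+O(\Delta),$$
which implies the claim.

(iii) Let $X\le(1+\xi)n\log n$ be the optimal cost, and start from an algorithm attaining it. Take $a=2^{-C_\xi}$ and $b=2^{-(1+\xi)C_\xi}$. Then $\log(1/w)$ is at most $C_\xi X+n$ in the chosen measure. As in (ii), $C_\xi X\ge\mathrm{OPT}-O(\Delta)$.

For the upper bound, use (i) with $p=b$. The cost is at most $(1+\xi p)c$, and $h(p)=C_\xi(1+\xi p)$. $\square$

## 6 Discussion

### 6.1 Total-Cost-Optimal Skew.

The proof of Theorem 5.6(iii) shows that the best miss rate for penalty $\xi$ is $p^*=2^{-(1+\xi)C_\xi}$. Table 1 compares the resulting cost with that of a comparison-optimal algorithm that misses half of the time.

| Penalty $\xi$ | Best miss rate $p^*$ | Optimal cost $1/C_\xi$ | Cost without skew $1+\xi/2$ |
|---|---|---|---|
| 1 | 0.382 | 1.44 | 1.5 |
| 4 | 0.245 | 2.46 | 3.0 |
| 9 | 0.165 | 3.85 | 5.5 |
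| 19 | 0.106 | 6.18 | 10.5 |

*Table 1: Best miss rates and leading costs, in units of $\mathrm{OPT}$, for every problem with $\mathrm{OPT}=\omega(n\log\log n)$.*

### 6.2 Branch Prediction Schemes.

The guess of a deterministic hardware predictor is a function of the run so far. Every such predictor therefore induces a predicting tree, and the lower bounds apply to it. Conversely, an algorithm that knows the predictor's state can branch on either $x<y$ or $y<x$, so that the hardware predicts the outcome the algorithm has marked. As far as key comparisons are concerned, Theorem 5.6 thus holds for the 1-bit and both 2-bit predictors analyzed in [15].

This gives a benchmark for Quicksort. With pivots at the $1/10$-quantile, the coefficients of $n\ln n$ in the number of misses are $0.554$ for the 1-bit predictor, and $0.338$ and $0.359$ for the two 2-bit predictors [15]. The optimum for the same number of comparisons is $0.308$.

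### 6.3 The Information-Theoretic Bound.

The case $p=\frac12$ is of interest apart from branch misses. Suppose that a problem is solved by a tree of depth $n\log^{O(1)}n$ in which admissible inputs reach only $N$ leaves. Give each of them weight $1/N$. Theorem 5.5 then gives a deterministic algorithm with
$$(1+\varepsilon)\log N+O(n\log\log n/\varepsilon)$$
comparisons in the worst case. This extends Fredman's bound from sorting to all such problems, with a larger error term.

### 6.4 Limits of the Result.

Some growth condition on $\mathrm{OPT}$ is necessary. Ordering each of $n/2$ given disjoint pairs takes $n/2$ comparisons. An adversary can keep the two items of every pair adjacent, so that only a direct comparison orders them, and then contradict the prediction. This forces $n/2$ misses in the worst case, however many comparisons are allowed.

The common trade-off curve therefore fails at complexity $\Theta(n)$ and holds at $\omega(n\log\log n)$. We leave the range in between open. It also remains open for which problems the curve can be attained with efficient bookkeeping, since our simulation maintains exponentially many weights.

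## References

[1] N. Auger, C. Nicaud and C. Pivoteau. Good predictions are worth a few comparisons. *STACS* 2016.

[2] M. B. Baer. On conditional branches in optimal decision trees. arXiv:cs/0611037, 2006.

[3] J. L. Bentley and D. J. Brown. A general class of resource tradeoffs. *J. Comput. Syst. Sci.* 25, 1982.

[4] G. S. Brodal and G. Moruz. Tradeoffs between branch mispredictions and comparisons for sorting algorithms. *WADS* 2005, 385–395.

[5] G. S. Brodal and G. Moruz. Skewed binary search trees. *ESA* 2006, 708–719.

[6] S. Edelkamp and A. Weiß. BlockQuicksort: How branch mispredictions don't affect Quicksort. arXiv:1604.06697, 2016.

[7] A. Elmasry, J. Katajainen and M. Stenmark. Branch mispredictions don't affect mergesort. *SEA* 2012, 160–171.

[8] M. Farach and M. Thorup. String matching in Lempel–Ziv compressed strings. *Algorithmica* 20, 1998.

[9] M. L. Fredman. How good is the information theory bound in sorting? *Theoret. Comput. Sci.* 1, 1976.

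[10] E. N. Gilbert and E. F. Moore. Variable-length binary encodings. *Bell Syst. Tech. J.* 38, 1959.

[11] J. Iacono and Ö. Özkan. Mergeable dictionaries. *ICALP* 2010, 164–175.

[12] K. Kaligosi and P. Sanders. How branch mispredictions affect Quicksort. *ESA* 2006, 780–791.

[13] N. Littlestone and M. K. Warmuth. The weighted majority algorithm. *Inform. and Comput.* 108, 1994.

[14] F. J. MacWilliams and N. J. A. Sloane. *The Theory of Error-Correcting Codes*. North-Holland, 1977.

[15] C. Martínez, M. E. Nebel and S. Wild. Analysis of branch misses in Quicksort. arXiv:1411.2059, 2014.

[16] C. E. Shannon. A mathematical theory of communication. *Bell Syst. Tech. J.* 27, 1948.

## Appendix

### A Index of Notation

| Symbol | Meaning |
|---|---|
| $\mathcal T,\ T,\ w$ | simulated tree, its depth bound, its leaf weights |
| $s,\ \lambda$ | bound on the cluster size, and $\lceil\log s\rceil$ |
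| $q,\ k$ | comparisons and misses allowed in one skewed search |
| $t$ | logarithm of the boost factor |
| $r$ | number of phases |
| $\mu,\ \nu$ | weights of hypotheses and of labelings |
| $I(x),\ \operatorname{pos}(x)$ | current range and final gap of item $x$ |
| $G$ | graph of links and of queries that started a phase |
| $D(x),\ J(x)$ | cell and target of item $x$ |
| $\mathrm{OPT},\ \Delta$ | comparison complexity and error term |
| $\xi,\ C_\xi$ | miss penalty and the capacity defined in (1) |
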